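# Continua in the bifurcation diagrams of Lagrangian systems at points of arbitrary multiplicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** G. Lu proved a local alternative of Rabinowitz type for Lagrangian boundary value problems whose Morse index jumps by the full nullity, and applied it to focal points. We plot solutions in the plane of the parameter λ and its conjugate variable η, the λ-derivative of the action. Lu's alternative is a statement about vertical lines in this plane. We extend it to curves of arbitrary shape, to every nonzero index jump, and to every boundary submanifold. For monotone families we deduce that a continuum in this plane issues from every bifurcation point, whatever its multiplicity. For Tonelli systems this continuum is noncompact. These conclusions hold even when no continuum of solutions bifurcates. The proofs use generating functions from symplectic topology.

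## 1. Introduction

### 1.1 Setting

Let M be a smooth manifold, N ⊂ M×M a smooth submanifold, and I an open interval. For λ∈I let $L_\lambda(t,q,v)$ be a Lagrangian on $[0,\tau]\times TM$ with $\partial_{vv}L_\lambda>0$. A *solution* is a pair (λ,γ), where γ is a critical point of
$$E_\lambda(\gamma)=\int_0^\tau L_\lambda(t,\gamma,\dot\gamma)\,dt,\qquad(\gamma(0),\gamma(\tau))\in N .$$
This includes trajectories joining two submanifolds, generalized periodic orbits (N is a graph), and brake orbits (N=M×M, on half a period).

We are given a branch of *trivial* solutions $(\lambda,\gamma_\lambda)$. The family is *of class $C^r$* if L and $\gamma_\lambda(t)$ are $C^r$ in all variables, including λ. Let m(λ) be the Morse index of $\gamma_\lambda$. Call λ *nondegenerate* if $\gamma_\lambda$ has nullity zero. For a solution put
$$\eta(\lambda,\gamma)=(\partial_\lambda E_\lambda)(\gamma)-(\partial_\lambda E_\lambda)(\gamma_\lambda),\qquad \pi(\lambda,\gamma)=(\lambda,\eta)\in\mathbb R^2 .$$
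The trivial branch lies over the *axis* η=0. If $L_\lambda=L+\lambda|q|^2$ and $\gamma_\lambda=0$, then π gives the usual diagram $(\lambda,\|\gamma\|_{L^2}^2)$.

### 1.2 Previous results

Suppose that μ is an isolated degenerate value with nullity k, and that m jumps by exactly k at μ. For the three boundary conditions above, Lu [L1, Theorems 1.6, 1.15, 1.19, 1.24] proves the alternative of Rabinowitz [R2]. One of the following holds:

1. $\gamma_\mu$ is not an isolated solution for λ=μ.
2. There is a nearby nontrivial solution for every λ≠μ near μ.
3. There are two such solutions for every λ on one side of μ.

He obtains the same alternative at focal points [L1, Theorem 1.9], with applications to geodesics in [L2]. Any nonzero jump is known to force bifurcation along a sequence [FPR, PPT].

Global continua of solutions exist when the jump is odd [R1]. For even jumps, Böhme [Bö] showed that there may be no continuum even locally, and the known branching theorems need additional structure (see, for example, [To, A]). When the dependence on λ is linear, the Böhme–Marino theorem [Bö, Ma] gives two solutions of each small amplitude.

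The closest global result without a parity assumption is due to Amster, Benevieri and Haddad [ABH]. They obtain a branch of *critical values*, in the (λ, action) plane. The variable η is the slope of that diagram. Their result does not give connectedness in (λ,η), since the slope of a continuous critical value can jump. For Nehari–Pankov ground states in a spectral gap, Galant and Weth [GW] prove connectedness of the set of masses.

### 1.3 New results

All arcs below are smooth and embedded. A set *carries* a solution if it contains the image of that solution under π.

- A *crosscut at a* is an arc in ℝ×[−1,1] from η=−1 to η=1. It meets each of the lines η=−1, 0, 1 exactly once, transversally, and it meets the axis at (a,0).
- An *arch with feet a<b* is an arc in {η≥0} from (a,0) to (b,0). It meets the axis only at these points, transversally. It is *over μ* if a<μ<b.

Neither kind of arc has to be a graph in any direction.

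**Theorem 1 (any jump).** *Let the family be $C^2$. Let μ be an isolated degenerate value at which m jumps by j≠0, and suppose that $\gamma_\mu$ is an isolated solution for λ=μ. Then for every $C^1$-neighbourhood 𝒲 of $\gamma_\mu$ there is δ>0 with the following property.*

*Let $\beta_-,\beta_+\subset(\mu-\delta,\mu+\delta)\times[-1,1]$ be crosscuts at a<μ and at b>μ. Let $n_\pm$ be the number of nontrivial solutions with γ∈𝒲 carried by $\beta_\pm$. Then $n_-+n_+\ge1$. If $n_-+n_+=1$, the solution has nullity at least |j|. Its nullity is at least |j|+1 if the crosscut has a vertical tangent at its image.*

Under Lu's hypothesis |j|=k, all nearby solutions have nullity at most |j|. Vertical crosscuts then give $n_-+n_+\ge2$ for all a<μ<b near μ, which is his alternative.

Let $q_\lambda$ be the second variation at $\gamma_\lambda$. The crossing at a degenerate value μ is *positive* if
$$\tfrac{d}{d\lambda}\big|_{\lambda=\mu}\,q_\lambda(\zeta_\lambda)>0\qquad\text{for all }0\ne\zeta_\mu\in\ker q_\mu .$$
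Here $\zeta_\lambda$ is any $C^1$ family of admissible fields extending $\zeta_\mu$; the choice does not matter. Negative crossings reduce to positive ones by λ↦−λ. All the applications in [L1, §6] have crossings of one of these two kinds.

**Theorem 2 (local continuum).** *Let the family be $C^3$, with a positive crossing at μ. Then there are δ>0 and a set Σ of nontrivial solutions, as close to $(\mu,\gamma_\mu)$ as desired, such that η>0 on Σ and $\Sigma\cup\{(\mu,\gamma_\mu)\}$ is compact in the $C^1$ topology. Moreover, with B=(μ−δ,μ+δ)×[0,δ):*

*(a) Every arch over μ in B carries at least two elements of Σ.*

*(b) The set π(Σ)∪{(μ,0)} contains a compact connected set joining (μ,0) to a point outside B.*

*(c) For every small ε>0, at least two elements of Σ have η=ε.*

Call the family *Tonelli* if, for some complete Riemannian metric on M:

- N is a closed subset, and one of its two projections to M is relatively compact;
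- for each compact J⊂I and each A>0, the function $L_\lambda-A|v|$ is bounded below, uniformly for λ∈J;
- every extremal extends to [0,τ].

**Theorem 3 (global continuum).** *Let the family be $C^2$ and Tonelli, and suppose that η≥0 at all solutions.*

*(a) Every arch in I×ℝ with nondegenerate feet a, b and m(a)≠m(b) carries a nontrivial solution.*

*(b) Suppose that the degenerate values form a discrete set, and that m(a)≠m(b) for all nondegenerate a<μ<b. Let 𝒟 be the closure in I×ℝ of the π-image of the nontrivial solutions. Then (μ,0)∈𝒟, and its connected component in 𝒟 is noncompact.*

There is no parity assumption. The second alternative of [R1], a compact component returning to the axis, does not occur.

For example, take a Tonelli family $L+\lambda W(t,q)$ with $\gamma_\lambda\equiv\bar\gamma$, where $\bar\gamma(t)$ is a nondegenerate global minimum of W(t,·). Then η≥0 and $q_\lambda$ is strictly increasing in λ, so (b) applies at every degenerate value.

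For focal points no monotonicity assumption is needed. Let L be a $C^3$ Lagrangian on [0,T)×TM with $L_{vv}>0$, where T≤∞. Let γ be an extremal on [0,T) leaving a submanifold $S_0$ perpendicularly, meaning that its initial momentum annihilates $TS_0$. A *secondary extremal* is a pair (t,α), where $\alpha\ne\gamma|_{[0,t]}$ is an extremal on [0,t] that leaves $S_0$ perpendicularly and has α(t)=γ(t). Its Weierstrass excess is
$$\mathcal E=L(\dot\gamma)-L(\dot\alpha)-L_v(\dot\alpha)[\dot\gamma-\dot\alpha]>0,$$
evaluated at (t,γ(t)). For Riemannian geodesics, $\mathcal E=\frac12|\dot\alpha(t)-\dot\gamma(t)|^2$.

**Theorem 4 (focal points).** *Let μ∈(0,T) be a focal time of any multiplicity.*

*(a) The conclusions of Theorem 2 hold for secondary extremals, with π=(t,𝓔).*

*(b) Suppose that M is complete, $S_0$ is a closed subset, L is uniformly superlinear on compact time intervals, and all extremals extend to [0,T). Then the component of (μ,0) in*
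$$\{(t,\mathcal E):(t,\alpha)\text{ is a secondary extremal}\}\ \cup\ \{(t,0):t\text{ is a focal time}\}$$
*is closed in (0,T)×ℝ and noncompact.*

Part (a) strengthens the alternative of [L1, Theorem 1.9] under the same hypotheses on L. Section 6 gives a surface in Euclidean ℝ³ for which no continuum of secondary extremals bifurcates. So the passage to the diagram cannot be avoided.

Theorems 1–3 need differentiability in λ, whereas [L1] needs only continuity. We do not address the supplement on distinct action values in [L1]. We claim no continuum when η changes sign.

## 2. Results used

Homology has coefficients in ℤ/2, and $F^c=\{F\le c\}$.

**(A) Generating functions** [LS, S, Br]. Let $\Gamma\subset T^*S^1$ be the image of the zero section under a Hamiltonian isotopy. Then there is a smooth function G(λ,ξ) on $S^1\times\mathbb R^d$, equal to a nondegenerate quadratic form Q(ξ) outside a compact set, with the following properties. Zero is a regular value of $\partial_\xi G$, and $(\lambda,\xi)\mapsto(\lambda,\partial_\lambda G)$ maps $\{\partial_\xi G=0\}$ diffeomorphically onto Γ.

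**(B) Morse theory** [MW, Ch. 8; C, Ch. I]. Let F be a $C^2$ function on a complete Hilbert manifold, satisfying the Palais–Smale condition. If [c,c′] contains no critical value, then $F^c$ is a deformation retract of $F^{c'}$.

Suppose that c and c′ are regular values, with finitely many critical points z between them, each with finite-dimensional critical groups. Let $P_z(s)$ be the Poincaré polynomial of these groups, and P(s) that of $(F^{c'},F^c)$. Then
$$\sum_zP_z(s)=P(s)+(1+s)U(s),$$
where U has nonnegative integer coefficients. A nondegenerate point of index i has $P_z=s^i$.

**(C) The Gromoll–Meyer shifting theorem** (same references). Let z be an isolated critical point of a $C^2$ function in finite dimensions, with index i and nullity ν. Then $P_z$ is $s^i$, or $s^{i+\nu}$, or a polynomial with all degrees in [i+1, i+ν−1]. In particular,
$$P_z(1)\ge2\ \text{ and }\ s^e,s^{e'}\text{ occur in }P_z\quad\Longrightarrow\quad \nu\ge|e-e'|+2.\tag{1}$$

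## 3. A variational principle for solutions over a curve

Let J be a compact interval, X a complete Riemannian Hilbert manifold (possibly of finite dimension), and $f\in C^2(J\times X)$. In this section a *solution* is a point with $d_xf=0$. We set $\eta=\partial_\lambda f$ and π=(λ,η). We assume:

- There is a $C^1$ branch of trivial solutions $x_\lambda$ with $f(\lambda,x_\lambda)=0$.
- **(PS)** Every sequence in J×X along which f is bounded and $d_xf\to0$ has a convergent subsequence.

A value λ is nondegenerate if $f_{xx}(\lambda,x_\lambda)$ is invertible and has finite index m(λ).

We detect solutions over a curve by subtracting a generating function of that curve from f. Taking differences of generating functions is a standard device in Lagrangian intersection theory [V].

Fix a compact interval J′⊂int J. Fix a smooth χ:ℝ→J such that χ=id on J′, 0≤χ′≤1, and χ′ has compact support. Fix a smooth w:ℝ→ℝ such that w′ is a constant ±1 on each component of ℝ∖J′.

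A *test curve* is a properly embedded smooth line Γ⊂ℝ² that agrees with the graph of w′ outside a compact subset of (int J′)×ℝ and satisfies
$$\int_\Gamma(\eta-w'(\lambda))\,d\lambda=0 .$$

**Lemma 5.** *For each test curve there are a smooth G on $J\times\mathbb R^d$ and a nondegenerate quadratic form Q with the following properties. The functions G−Q and $\partial_\xi(G-Q)$ are bounded, zero is a regular value of $\partial_\xi G$, and*
$$(\lambda,\xi)\mapsto(\lambda,w'(\lambda)+\partial_\lambda G)$$
*maps $Z=\{\partial_\xi G=0\}$ diffeomorphically onto Γ∩(J×ℝ).*

*Proof.* Apply the shear η↦η−w′(λ), and regard J as part of a circle. Then Γ closes up to an embedded essential loop in $T^*S^1$ with ∮η dλ=0. Such a loop is isotopic to the zero section through embedded loops. Translate each loop of the isotopy vertically so that ∮η dλ=0. The isotopy is now exact, so it extends to a Hamiltonian isotopy. Apply (A). ∎

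On $\mathbb R\times X\times\mathbb R^d$ define
$$F=f(\chi(\lambda),x)+S(\lambda,\xi),\qquad S(\lambda,\xi)=-w(\lambda)-G(\chi(\lambda),\xi).$$
Define $F_0$ in the same way, with Q in place of G. Note that S is the function F for the case where X is a point and f=0.

Call a solution *tame* if |η|<1, or if η≥0 and w′≡−1.

**Lemma 6.**

*(a) F and $F_0$ satisfy the Palais–Smale condition. There are constants C and K, independent of X and f, such that $|F-F_0|\le C$, and such that each of F and $F_0$ differs from f(χ(λ),x) by at most K at its own critical points.*

*(b) If (λ,x,ξ) is critical for F, then (χ(λ),x) is a solution. If this solution is tame, then λ∈J′ and Γ carries it. Each tame solution with λ∈J′ carried by Γ arises from exactly one critical point.*

*(c) Suppose that Γ crosses the axis transversally at a nondegenerate value a. Then the corresponding critical point of S is nondegenerate, say of index $i_a$. The trivial solution gives a nondegenerate critical point of F with the same critical value and with index $i_a+m(a)$.*

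*(d) Let dim X<∞. Let z be a critical point of F with λ∈int J′, and let $\nu=\dim\ker f_{xx}$ there. Then the nullity of z is at most ν+1. It is at most ν if Γ has a vertical tangent at the corresponding point. It is at most dim X if $f_{x\lambda}\ne0$.*

*Proof.* (a) Outside supp χ′ we have $|\partial_\lambda F|=1$. So λ is bounded along a Palais–Smale sequence. Since $\partial_\xi G\to0$, so is ξ. Hence f is bounded along the sequence, and (PS) applies. The same bounds on λ and ξ give K. The argument for $F_0$ is identical. Take C=sup|G−Q|.

(b) The critical point equations are
$$d_xf=0,\qquad \partial_\xi G=0,\qquad \chi'(\lambda)\,(\eta-\partial_\lambda G)=w'(\lambda).$$
If λ∉J′, then χ(λ)∉int J′, so $\partial_\lambda G=0$. The last equation becomes χ′η=w′=±1, which tameness excludes. If λ∈J′, the last two equations say that (λ,η)∈Γ, and they determine ξ.

(c) A kernel vector of the Hessian of S is tangent to Z, and its image in TΓ is horizontal. By transversality it is zero.

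The full differential df vanishes along the trivial branch, so $(1,x'_a)$ lies in the kernel of the full Hessian of f. In the coordinates $(\delta x-x'_a\delta\lambda,\ \delta\lambda,\ \delta\xi)$, the Hessian of F is therefore $f_{xx}\oplus\operatorname{Hess}S$.

(d) A kernel vector satisfies
$$f_{xx}\delta x+f_{x\lambda}\delta\lambda=0,\tag{2}$$
and (δλ,δξ) is tangent to Z. If δλ=0 and δx=0, the λ-row of the Hessian gives $G_{\lambda\xi}\delta\xi=0$. Then (0,δξ) has zero image in TΓ, so δξ=0.

Thus the kernel injects into the solution space of (2). That space has dimension at most ν+1, and at most dim X if $f_{x\lambda}\ne0$. A vertical tangent forces δλ=0, which gives the bound ν. ∎

**Lemma 7.** *Suppose that neither F nor $F_0$ has a critical value of modulus in [c,c+3C], where c>0. Then*
$$H_*(F^c,F^{-c})\cong H_*(F_0^c,F_0^{-c}).$$

*Proof.* Consider the inclusions
$$(F^c,F^{-c-3C})\subset(F_0^{c+C},F_0^{-c-2C})\subset(F^{c+2C},F^{-c-C})\subset(F_0^{c+3C},F_0^{-c}).$$
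By (B), each composite of two consecutive inclusions induces an isomorphism. Hence all three inclusions do. By (B) again, the groups are those in the statement. ∎

**Proposition 8 (arches).** *Let β⊂(int J)×ℝ be an arch with nondegenerate feet a<b and m(a)≠m(b).*

*(a) There is R>0, depending only on β and J, such that the following holds. If η≥0 at all solutions with |f|≤R, then β carries a nontrivial solution with |f|≤R.*

*(b) Let X be compact of dimension k=m(a)−m(b)≥1. Suppose that η≥0 at all solutions, and that $f_{x\lambda}\neq0$ at the nontrivial solutions carried by β. Then β carries at least two nontrivial solutions.*

*Proof.* Take w′≡−1, and choose J′ with β⊂(int J′)×ℝ. Prolong β below the axis, to the left from a and to the right from b, until it joins the line η=−1. Insert a downward dip so that ∫(η+1)dλ=0. This gives a test curve with Γ∩{η≥0}=β.

Put c=K+1 and R=c+3C+K. Every critical point of F or $F_0$ with value in [−c−3C, c+3C] has |f|≤R, and hence η≥0. Since $\partial_\lambda F_0=\chi'\eta+1$, the function $F_0$ has no such critical point.

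(a) Suppose that β carries no nontrivial solution with |f|≤R. By Lemma 6, F has exactly two critical points in the above range, the trivial ones over a and b. Their values lie in [−K,K]. Lemma 7 gives
$$H_*(F^c,F^{-c})=0.\tag{3}$$

Along the part of Z over β we have dS=−η dλ. So the critical value over a exceeds the one over b by $\int_\beta\eta\,d\lambda$, which is the area enclosed by β and the axis. By (3) and the exact sequence of a triple, the index of the higher critical point exceeds that of the lower one by exactly one:
$$i_a+m(a)=i_b+m(b)+1 .$$
The same argument applies when X is a point and f=0. It gives
$$i_a=i_b+1.\tag{4}$$
Hence m(a)=m(b), a contradiction.

(b) By (a) there is a nontrivial solution on β. Suppose it is the only one, and let z be the corresponding critical point of F. Now $F_0$ has no critical points at all, so (3) holds for large c. Put $e=i_b+m(b)$. By (4) and (B),
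$$s^{e}+s^{e+k+1}+P_z(s)=(1+s)U(s).$$
It follows that $P_z$ has a term of degree e±1 and a term of degree e+k+1±1. Also $P_z(1)$ is even, so it is at least 2. By (1), z has nullity at least k+1. This contradicts Lemma 6(d). ∎

**Proposition 9 (crosscuts).** *Let dim X<∞. Suppose that the set of solutions is compact and that |η|<1 on it. Let $\beta_-,\beta_+\subset(\operatorname{int}J)\times[-1,1]$ be crosscuts at nondegenerate values a and b, with j=m(b)−m(a)≠0. Then the conclusions of Theorem 1 hold for the numbers $n_\pm$ of nontrivial solutions carried by $\beta_\pm$.*

*Proof.* Choose J′ so that both crosscuts lie over its interior. Take w′=−1 to the left of J′ and w′=1 to the right. Prolong each crosscut to the left inside {η≤−1} and to the right inside {η≥1}. Adjust the area within these two regions to obtain test curves.

Add to each generating function the quadratic form of the other, in new variables. The resulting functions $F_-$ and $F_+$ then have the same $F_0$. All critical values are bounded. By Lemma 7, for large c,
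$$H_*(F_-^c,F_-^{-c})\cong H_*(F_+^c,F_+^{-c}).$$
When X is a point, each of $F_\pm$ has a single critical point. Hence $i_a=i_b=:i$.

Suppose that $n_-=0$; the case $n_+=0$ is symmetric. The common Poincaré polynomial is then $s^{i+m(a)}$. If also $n_+=0$, it equals $s^{i+m(b)}$, which is impossible. If $n_+=1$, with critical point z, then
$$s^{i+m(b)}+P_z(s)=s^{i+m(a)}+(1+s)U(s).$$
So $P_z$ has a term of degree i+m(a) and a term of degree i+m(b)±1, and $P_z(1)=2U(1)\ge2$. By (1), z has nullity at least |j|+1. Now apply Lemma 6(d). ∎

The next lemma converts statements about arches into continua.

**Lemma 10.** *Let O=I×(−h,h), where 0<h≤∞. Let D be a relatively closed subset of O containing (μ,0), and let Y⊂I be countable. If the component of (μ,0) in D is compact, then some arch over μ in O misses D and has its feet outside Y.*

*Proof.* A compact component of a locally compact Hausdorff space lies in a compact open subset $D_0$. Choose a smooth u:ℝ²→[0,1] with compact support in O, equal to 1 on $D_0$ and to 0 on $D\setminus D_0$. Choose c∈(0,1)∖u(Y×{0}) that is a regular value both of u and of its restriction to the axis.

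The set {u=c, η≥0} misses D. It is a finite union of circles and arches. A generic path from (μ,0) to infinity through the upper half-plane crosses it an odd number of times. The path crosses each circle, and each arch that is not over μ, an even number of times. So one of the arches is over μ. ∎

This already gives a result for potential operators.

**Corollary 11.** *Let Φ be a $C^2$ function on a Hilbert space, with Φ(0)=0, ∇Φ(0)=0 and Φ″(0)−Id compact. Let A be compact, self-adjoint, positive and injective. Suppose that $\Phi(u)-\frac\lambda2\langle Au,u\rangle$ satisfies (PS) on compact λ-intervals. Then for every μ with ker(Φ″(0)−μA)≠0, the point (μ,0) lies in an unbounded component of the closure of*
$$\{(\lambda,\langle Au,u\rangle):\ \nabla\Phi(u)=\lambda Au,\ u\ne0\}.$$

*Proof.* The degenerate values are discrete, and the index increases strictly across each of them. After reversing λ, we have η=⟨Au,u⟩/2≥0. By Proposition 8(a), every arch over μ with nondegenerate feet carries a nontrivial solution. Small arches show that (μ,0) lies in the closure. Apply Lemma 10. ∎

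## 4. Finite-dimensional models

We use Morse's method of broken extremals [Mi, §§15–16]. Let the family be $C^r$ with r≥2, and let J⊂I be a compact interval.

### Short extremals

Fix a compact subset of M and V>0. For q in this set and |v|≤2V+1, let α be the extremal with initial data (q,v) at time t. As h→0, the map
$$v\mapsto h^{-1}\exp_q^{-1}\alpha(t+h)$$
tends to the identity in $C^1$, uniformly in λ∈J, t and q.

So for small h, each q′ with d(q,q′)≤2Vh is reached by a unique such *short extremal*. Its end velocities differ by o(1) from those of the short geodesic with the same endpoints and duration.

The short extremal depends on its data in a $C^{r-1}$ way. The derivatives of its action with respect to q, q′, the terminal time and λ are, respectively,
$$-L_v(\text{initial}),\qquad L_v(\text{terminal}),\qquad (L-L_v[\dot\alpha])(\text{terminal}),\qquad \int\partial_\lambda L\,dt.\tag{5}$$
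These are $C^{r-1}$, so the action is $C^r$.

### The local model

Take h=τ/n with n large. For nodes $x=(q_0,\dots,q_n)$ with $(q_0,q_n)\in N$, let 𝒜(λ,x) be the action of the broken extremal through them.

By (5), the critical points of 𝒜(λ,·) near the nodes of $\gamma_\mu$ correspond homeomorphically to the solutions $C^1$-near $\gamma_\mu$. At these points $\partial_\lambda\mathcal A=\partial_\lambda E_\lambda$.

Index and nullity also agree. Indeed, the admissible fields split, orthogonally for the second variation, into broken Jacobi fields and fields vanishing at the nodes. On the first summand the second variation is $\mathcal A_{xx}$. On the second it is positive definite for small h, by the Poincaré inequality.

Use coordinates centred at the nodes of $\gamma_\lambda$, and put $f=\mathcal A-E_\lambda(\gamma_\lambda)$. This is a $C^r$ function with trivial branch x=0, and $\partial_\lambda f=\eta$ at solutions.

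Now perform the Lyapunov–Schmidt reduction onto $\mathbb R^k=\ker f_{xx}(\mu,0)$. It gives
$$\varphi(\lambda,y)=f(\lambda,y+\omega(\lambda,y)),\qquad \omega(\lambda,0)=0,\quad D_y\omega(\mu,0)=0,$$
with ω of class $C^{r-1}$. The first derivatives of φ are the corresponding derivatives of f, evaluated at y+ω. Hence φ is $C^r$. The reduction preserves solutions, η, nullities and index differences. Also
$$\partial_\lambda\varphi_{yy}(\mu,0)=\partial_\lambda f_{xx}(\mu,0)|_{\mathbb R^k}.\tag{6}$$
Taking $\zeta_\lambda$ to be broken Jacobi fields shows that (6) is the form used to define a positive crossing.

### The global model

**Lemma 12.** *Let the family be $C^2$ and Tonelli, and let R>0. Then there are a finite-dimensional manifold X and a proper function $\widetilde{\mathcal A}\in C^2(J\times X)$ with the following property. The critical points of $\widetilde{\mathcal A}(\lambda,\cdot)$ with value at most R correspond bijectively to the solutions with action at most R. The correspondence preserves action, its λ-derivative, index and nullity.*

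*Proof.* Choose $B_0>0$ with $L_\lambda\ge|v|-B_0$ for λ∈J. A piecewise $C^1$ curve with endpoints in N and action at most R has length at most $R+B_0\tau$. So it lies in a fixed compact set $K_0$, and at some time its speed is at most $R/\tau+B_0$.

Let 𝒦⊂TM be the set swept out over [0,τ] by all extremals, with λ∈J, that at some time lie in $K_0$ with at most this speed. Since extremals extend to [0,τ], the set 𝒦 is compact. Let Π be a bound for $|L_v|$ on 𝒦.

By convexity, $L_v(v)[v]\ge L(v)-L(0)$. By superlinearity we can therefore choose V, larger than all speeds in 𝒦, such that
$$L_v(v)[v]\ge(\Pi+1)|v|\quad\text{for }|v|\ge V,\text{ at all base points of }\mathcal K.\tag{7}$$

Put
$$X=\{(q_0,\dots,q_n):\ (q_0,q_n)\in N,\ \ d(q_i,q_{i+1})<2Vh\text{ for all }i\}.$$
All nodes lie in a compact set independent of n, so 𝒜 is defined and bounded on J×X for large n. Choose a smooth nondecreasing ψ:[0,2V)→[0,∞) that vanishes on [0,V] and tends to ∞ at 2V. Then
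$$\widetilde{\mathcal A}=\mathcal A+\sum_i\psi\big(d(q_i,q_{i+1})/h\big)$$
is $C^2$ and proper.

A solution with action at most R lies in 𝒦. So it gives a critical point near which $\widetilde{\mathcal A}=\mathcal A$, and the invariants agree as in the local model.

Conversely, take a critical point with value at most R. Its broken extremal has action at most R. Hence one of its segments is part of an extremal α lying in 𝒦.

Consider a segment adjacent to one that is part of α. Let ℓ be the distance between its endpoints, and let $v_1$ be its velocity at the common node. Suppose that ℓ≥Vh. Let u be the forward unit tangent, at the common node, of the short geodesic with the same endpoints. Criticality at that node gives
$$L_v(\dot\alpha)=L_v(v_1)+h^{-1}\psi'(\ell/h)\,\langle u,\cdot\rangle .$$
Evaluate this on u. Since $v_1=(\ell/h)u+o(1)$, inequality (7) yields Π≥Π+1−o(1). This is false for large n.

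Hence ℓ<Vh, and the penalty term vanishes near this segment. Criticality now gives $L_v(v_1)=L_v(\dot\alpha)$, so the segment is part of α. By induction the whole curve is α. Criticality in $(q_0,q_n)$ gives the boundary condition. ∎

A proper function satisfies (PS) for any complete metric on X.

## 5. Proofs of the theorems

### Proof of Theorem 1

Let φ be the reduced function, and regard $\mathbb R^k$ as a subset of the sphere $S^k$. Choose ρ>0 so that 0 is the only critical point of $\varphi_\mu$ in {|y|≤2ρ}. Let κ be a cutoff function with values in [0,1], equal to 1 on {|y|≤ρ} and supported in {|y|<2ρ}.

Choose a smooth function g on $S^k$ that has 0 as a regular value and is $C^1$-close to $\varphi_\mu$ on {ρ≤|y|≤2ρ}. Put
$$\hat\varphi_\lambda=\kappa\varphi_\lambda+(1-\kappa)g .$$
For small ε>0, the origin is the only critical point of $\hat\varphi_\mu$ in $\{|\hat\varphi_\mu|\le\varepsilon\}$.

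Let Ψ:(−ε,ε)→ℝ be smooth, nondecreasing and surjective, and let it vanish on [−ε/2,ε/2]. Set
$$X=\{|\hat\varphi_\mu|<\varepsilon\},\qquad \tilde f(\lambda,y)=\hat\varphi_\lambda(y)+\Psi(\hat\varphi_\mu(y)).$$
The function $\tilde f$ is proper on J×X, where J=[μ−δ,μ+δ].

Let W be a small open ball about 0 on which $\tilde f=\varphi$. For small δ we have $\langle\nabla\hat\varphi_\lambda,\nabla\hat\varphi_\mu\rangle>0$ on the compact set $\overline X\setminus W$, for all λ∈J. Since Ψ′≥0, all solutions for $\tilde f$ lie in J×W.

These solutions form a compact set and are solutions of the original problem. If W and δ are small, they have γ∈𝒲 and |η|<1, and μ is the only degenerate value in J. Proposition 9 finishes the proof. ∎

### Proof of Theorem 2

Here φ is $C^3$. So $u=\partial_\lambda\varphi$ is $C^2$, and it vanishes together with $d_yu$ along y=0. By (6), $u_{yy}(\mu,0)$ is positive definite. For small ρ and δ there is thus $c_0>0$ such that, for λ∈J=[μ−δ,μ+δ] and |y|≤2ρ,
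$$u\ge c_0|y|^2,\qquad d_yu\neq0\ \text{ if }y\ne0 .$$
Moreover $\varphi_{yy}(\lambda,0)$ is negative definite for λ<μ and positive definite for λ>μ.

Let Σ be the set of solutions with λ∈J and 0<|y|≤ρ. It can accumulate on the trivial branch only at λ=μ. So Σ∪{(μ,0)} is compact, and η>0 on Σ.

With κ as above, define
$$\hat\varphi=\kappa\varphi+(1-\kappa)\lambda\qquad\text{on }J\times S^k .$$
Then $\partial_\lambda\hat\varphi=\kappa u+1-\kappa\ge0$. Outside {|y|<ρ} this derivative is at least $\min(1,c_0\rho^2)$. Take δ smaller than this number. Every nontrivial solution for $\hat\varphi$ over B then belongs to Σ and has $\hat\varphi_{y\lambda}=d_yu\ne0$. Proposition 8(b) gives (a).

By (a) and Lemma 10, the component of (μ,0) in (π(Σ)∪{(μ,0)})∩B is noncompact. Its closure is the set required in (b).

By compactness, for small ε every element of Σ with η≤ε has |λ−μ|<δ/4. Choose an arch over μ in B∩{η≤ε} whose part over |λ−μ|≤δ/4 is the horizontal segment at height ε. Applying (a) to it gives (c). ∎

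### Proof of Theorem 3

Given an arch β, choose a compact interval J⊂I with β⊂(int J)×ℝ. Let R be the constant of Proposition 8(a). It depends only on β and J, so it can be fixed before the model is chosen.

Apply Lemma 12 with the bound $R+\max_J|E_\lambda(\gamma_\lambda)|$, and put $f=\widetilde{\mathcal A}-E_\lambda(\gamma_\lambda)$. Solutions for f with |f|≤R are solutions of the Lagrangian problem, so they have η≥0. Proposition 8(a) gives (a).

For (b), small arches over μ show that (μ,0)∈𝒟. Apply (a) and Lemma 10, with Y the set of degenerate values. ∎

### Proof of Theorem 4

(a) Use the local model with fixed intermediate times, terminal time λ near μ, and terminal point γ(λ). Subtract the action of $\gamma|_{[0,\lambda]}$. Since L and γ are $C^3$, the resulting function f is $C^3$. Its trivial branch is constant.

Let $v_1$ be the terminal velocity of the broken extremal. By (5), at every point of the model,
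$$\partial_\lambda f=L(v_1)+L_v(v_1)[\dot\gamma-v_1]-L(\dot\gamma)=-\mathcal E.\tag{8}$$
Differentiate twice in x at the trivial solution. For a Jacobi field ζ in the kernel at μ this gives
$$\partial_\lambda f_{xx}[\zeta,\zeta]=-L_{vv}[\dot\zeta(\mu),\dot\zeta(\mu)].$$
Since ζ(μ)=0, we have $\dot\zeta(\mu)\neq0$ unless ζ=0. So the crossing is negative. After reversing λ, the proof of Theorem 2 applies with η=𝓔.

This computation also recovers the classical facts that focal times are isolated and that the index increases strictly across each of them.

(b) Choose a time-dependent vector field that equals $\dot\gamma(t)$ at γ(t) and has compact support over compact time intervals. We may take it, together with all its spatial derivatives, to be $C^2$. Its flow $\Phi_t$ satisfies $\Phi_t(\gamma(0))=\gamma(t)$. Write curves on [0,λ] as
$$\alpha(t)=\Phi_t\big(\tilde\alpha(t/\lambda)\big).$$
This turns the problem into a $C^2$ Tonelli family on [0,1], with λ∈(0,T), with $N=S_0\times\{\gamma(0)\}$, and with a constant trivial branch. The first variation formula gives η=−𝓔 at solutions, as in (8). After reversing λ, Theorem 3(b) applies.

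It remains to show that the closure of the diagram adds exactly the points (t,0) with t focal. These points belong to the closure by (a).

Conversely, suppose that $(t_n,\mathcal E_n)$ converges in (0,T)×ℝ. Let $p_n$ be the terminal momentum of the secondary extremal $\alpha_n$. By convexity, for every unit vector e at $\gamma(t_n)$,
$$\mathcal E_n\ge L(\dot\gamma)-L(\dot\gamma+e)+p_n[e].$$
So $p_n$ is bounded. By superlinearity, the terminal velocities are bounded too.

Since extremals extend and $S_0$ is closed, a subsequence of $\alpha_n$ converges in $C^1$ to an extremal α. This extremal leaves $S_0$ perpendicularly and meets γ at $t=\lim t_n$. If $\alpha\ne\gamma|_{[0,t]}$, it is a secondary extremal with the limiting excess. Otherwise $\mathcal E_n\to0$, and t is a focal time by the implicit function theorem. ∎

Consider in particular a geodesic from a point of a complete Riemannian manifold, with T=∞. Uniqueness of short geodesics excludes t→0 with 𝓔 bounded. So every conjugate point is the origin of an *unbounded* connected set in the $(t,|\dot\alpha(t)-\dot\gamma(t)|)$ plane.

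## 6. The continuum need not lift to solutions

The following is a geometric version of Böhme's example [Bö].

Choose pairwise disjoint closed discs $D_i\subset\mathbb R^2\setminus\{0\}$ that accumulate only at 0 and whose interiors meet every circle |x|=r with 0<r≤1. Let b≥0 be smooth on ℝ²∖{0} and positive exactly on these interiors. Let $\bar b(r)>0$ be its mean over the circle of radius r. In polar coordinates put
$$g(r,\theta)=\sigma(r)\int_0^\theta\Big(1-\frac{b(r,\theta')}{\bar b(r)}\Big)\,d\theta' .$$
This function is 2π-periodic in θ. Choose σ>0 decaying so fast at 0 that g extends smoothly, with all derivatives zero at the origin. The zeros of $\partial_\theta g$ in the punctured unit disc lie in $\bigcup D_i$.

In Euclidean ℝ³, let $S_0$ be the graph of a smooth function on ℝ² that equals $|x|^2/2+g(x)$ near 0. Let γ(t)=(0,0,t). Then t=1 is a focal time of multiplicity two.

A secondary extremal is a normal segment that starts over some x≠0 and meets the vertical axis. For small x this forces $\partial_\theta g(x)=0$, so $x\in\bigcup D_i$. The component of 0 in $\{0\}\cup\bigcup D_i$ is a single point. Hence no continuum of secondary extremals issues from $(1,\gamma|_{[0,1]})$.

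By Theorem 4, the images of the secondary extremals in the (t,𝓔) plane, together with (1,0), nevertheless contain a closed, noncompact, connected set through (1,0).
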